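\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\SPD}{\mathcal P}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\T}{\mathsf T}
\newcommand{\W}{\mathcal W}
\newcommand{\Adm}{\mathcal A}
\newcommand{\Pol}{\mathcal R}
\newcommand{\q}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\title{Treewidth and reflection positivity of loop-soup occupation fields}
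\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a reflection-symmetric graph with positive semidefinite
cross-conductance matrix $B$, the loop-soup occupation field is known to be
reflection positive at intensities in the Wallach set $\W_{\rank B}$.
We replace the rank by a width that can be arbitrarily smaller, and we prove
a converse that holds for all conductances. A family of graphs of bounded
degree is reflection positive at a common intensity outside
$\{0,\frac12,1,\ldots\}$ if and only if its treewidth relative to the
interface is bounded. For subdivided $r\times2\ell$ boxes the exact set of
intensities is $\W_{\min(r,2\ell+1)}$. Moreover, $\W_r$ is the exact set for
a graph with $O(r\log r)$ vertices.
\end{abstract}

\section{Introduction}

The Osterwalder--Schrader reconstruction builds a Hilbert space from a
Euclidean field when the field is reflection positive \cite{OS}. The
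occupation field of a loop soup of intensity $\alpha=N/2$ is half the squared
norm of an $N$-component Gaussian free field, and it inherits reflection
positivity from that field \cite{LeJanBook}. At other intensities it
describes a field with a non-integer number of components, and positivity
can fail.

Le Jan \cite{LeJan} recently proved that if the cross-conductance matrix is
positive semidefinite of rank $r$, then the field is reflection positive at
every intensity in the Wallach set $\W_r$. For each $r$ he constructed a
graph with $r(r+1)$ vertices on which no other intensity works. This settles
the worst case at each rank. What decides positivity on a given graph? The
rank gives no obstruction, and the sufficient condition retains only the
half-integers as the interface grows.

Theorem~\ref{thm:main} shows that for graphs of bounded degree the deciding
quantity is the treewidth relative to the interface. If it is bounded, a
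fixed half-line of intensities is admissible, however large the rank. If it
is large, all non-half-integer intensities up to a large threshold fail,
whatever the conductances. The two thresholds are polynomially related. For
subdivided planar graphs they agree up to a factor three and an additive
constant, and for subdivided boxes they coincide (Theorem~\ref{thm:planar}).

The main new step for sufficiency is to use the Wallach condition only at
the nodes of a tree. The Laplace transform is a pairing of two Gaussian
states under a bilinear form that is in general indefinite. Low-rank cuts
make these states tree tensor networks. We remove the leaves one at a time,
taking at each step a square root in a finite-dimensional algebra of Brauer
diagrams \cite{Brauer}. This adapts the canonical form of tree tensor
networks \cite{SDV} to an indefinite form. For necessity, we use potentials
to make each of several connected sets behave as a single vertex, with
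freely chosen couplings between the sets. The determinant criterion of
\cite{LeJan} can then be applied inside a suitable induced minor.

Scott and Sokal \cite{ScottSokal} related excluded minors to a different
positivity property, the complete monotonicity of inverse powers of
spanning-tree polynomials. Salazar \cite{Salazar} gave a sufficient condition
for that property in terms of treewidth. Negative norms in $O(N)$ models with
non-integer $N$ are discussed by Binder and Rychkov \cite{BR}. Our converse
uses the rooted grid theorem \cite{MSW,HLMR}, Korhonen's sparsification
method \cite{Korhonen}, and the triangular graphs that Colin de Verdi\`ere
used to produce multiple eigenvalues \cite{CdV98}.

\subsection*{Finite graphs and the main theorem}

We keep the setting of \cite{LeJan}. A graph $G$ consists of a finite set
$V$, symmetric conductances $C_{xy}\geq0$ with $C_{xx}=0$, and killing rates
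$\kappa_x\geq0$. The matrix $Q=\diag(\kappa_x+\sum_yC_{xy})-C$ is assumed
positive definite. The occupation field $L_\alpha$ is determined by
\[
 \E\,e^{-\langle s,L_\alpha\rangle}
 =\bigl(\det Q/\det(Q+\diag s)\bigr)^\alpha,\qquad s\in[0,\infty)^V.
\]
Throughout, $V=V_+\sqcup V_-$, an involution $\rho$ preserving $C$ and
$\kappa$ exchanges the halves, and
\begin{equation}\label{eq:cross}
 B=(C_{x,\rho(y)})_{x,y\in V_+}\succeq0 .
\end{equation}
Identifying the halves gives
$Q=\left(\begin{smallmatrix}A&-B\\-B&A\end{smallmatrix}\right)$ with
$A-B\succ0$. Let $L_\pm$ be the restrictions of $L_\alpha$ to the halves. The
\emph{admissible set} $\Adm(G)$ consists of the $\alpha\geq0$ such that
$\E[\overline{F(L_+)}F(L_-)]\geq0$ for all square-integrable $F$. The Wallach
sets are
\[
 \W_r=\{0,\tfrac12,1,\ldots\}\cup\bigl(\tfrac{r-1}2,\infty\bigr)
 \quad(r\geq1),\qquad \W_0=\W_1=[0,\infty).
\]

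We attach two numbers to $G$. The first refines $\rank B$. Choose a
factorization $B=RR^{\T}$, with the columns of $R$ indexed by a finite set
$\Lambda$, and put
\begin{equation}\label{eq:Z}
 Z_s=R^{\T}(A+\diag s)^{-1}R,\qquad
 \lambda(X)=\max_{s\geq0}\rank Z_s[X,\Lambda\setminus X]
 \quad(X\subseteq\Lambda).
\end{equation}
A \emph{layout} is a finite tree together with a partition of $\Lambda$ into
possibly empty sets $\Lambda_v$ indexed by its nodes. Each edge $e$ of the
tree splits $\Lambda$ into two sets $X_e$ and $\Lambda\setminus X_e$. The
\emph{width} of $G$ is
\begin{equation}\label{eq:width}
 w(G)=\min_{R,\ \text{layouts}}\ \max_v
 \Bigl(|\Lambda_v|+\sum_{e\ni v}\lambda(X_e)\Bigr).
\end{equation}

The second number depends only on which conductances are nonzero. The
\emph{folded graph} $H$ has vertex set $V_+$, with distinct $x,y$ adjacent
when $C_{xy}+B_{xy}>0$. The \emph{interface} is $T=\{x:B_{xx}>0\}$. By
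\eqref{eq:cross}, the rows of $B$ outside $T$ vanish. Following \cite{HLMR},
let $\tw(H,T)$ be the least width of a tree decomposition of an induced
subgraph $H[S]$, $S\supseteq T$, such that the neighbours of each component
of $H-S$ lie in one bag. It is at most the ordinary treewidth of $H$. Put
$\tau(G)=\tw(H,T)$. Finally, call $G$ \emph{subdivided} if every edge not of
the form $x\rho(x)$ has an end of degree at most two.

\begin{theorem}\label{thm:main}
For graphs satisfying \eqref{eq:cross}, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every graph satisfies $\W_{w(G)}\subseteq\Adm(G)$, and
$w(G)\leq\min\{\rank B,\ 3\tau(G)+3\}$.
\item For all $m,d\geq2$ there is a number $b(m,d)$, polynomial in $m$ for
fixed $d$, with the following property. If $G$ has maximum degree at most $d$
and $\tau(G)\geq b(m,d)$, then $\Adm(G)\subseteq\W_m$, whatever the
conductances and killing rates. For subdivided graphs the same holds with a
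polynomial $b(m)$ and no bound on the degrees.
\item Let $\mathcal G$ be a family of graphs of bounded degree, or a family
of subdivided graphs. If $\tau$ is bounded on $\mathcal G$, then
$\bigcap_{G\in\mathcal G}\Adm(G)$ contains a half-line. Otherwise it equals
$\{0,\frac12,1,\ldots\}$.
\item For every $r\geq2$ and $\kappa>0$ there is a connected graph $G$ with
$O(r\log r)$ vertices, maximum degree at most four, unit conductances,
killing $\kappa$ and $\rank B=r$, such that $\Adm(G)=\W_r$.
\end{enumerate}
\end{theorem}

Parts (i), (iii) and (iv) strengthen parts (i), (iii) and (ii) of
\cite[Theorem~1.1]{LeJan}, respectively. By (i), a graph with
$\Adm(G)=\W_r$, $r\geq2$, has at least $2r$ vertices. Thus (iv) is optimal up
to the logarithm. We do not determine $\Adm(G)$ exactly for every graph, and
the inclusion in (i) can be strict (Section~\ref{sec:limits}).

\section{Laplace test functions and sufficiency}

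\subsection{The Laplace kernel}

A real symmetric kernel is \emph{positive definite} if its finite Gram
matrices are positive semidefinite. This property survives pointwise limits
and multiplication by $\beta(s)\beta(t)$ with $\beta>0$. Write $\SPD_m$ for
the cone of positive definite $m\times m$ matrices. We use four facts from
\cite{LeJan}.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item Nonnegative half-integers are always admissible (Theorem~1.1 there).
\item An intensity $\alpha$ is admissible if and only if the kernel
$\det(Q+\diag(s,t))^{-\alpha}$ is positive definite on $[0,\infty)^{V_+}$
(Lemma~2.1).
\item If $\alpha\geq0$ and $\det(X+Y)^{-\alpha}$ is positive definite on a
nonempty open subset of $\SPD_m$, then $\alpha\in\W_m$ (Proposition~3.2).
\item Let $D_X=\det(\partial_{ij})_{i,j\leq m}$, where $\partial_{ij}$ is the
derivative in the entry $x_{ij}=x_{ji}$, halved if $i\neq j$. If
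$(m-2)/2<\alpha<(m-1)/2$ with $m\geq2$, then
$D_XD_Y\det(X+Y)^{-\alpha}<0$ at $X=Y=I_m/2$ (Lemma~3.1).
\end{enumerate}
A Schur complement and Sylvester's identity give
\begin{equation}\label{eq:factor}
 \det(Q+\diag(s,t))=\det(A+\diag s)\det(A+\diag t)\det(I-Z_sZ_t).
\end{equation}
Since $A+\diag s\succ RR^{\T}$, we have $0\preceq Z_s\prec I$.

\subsection{Contractions with a real number of components}

Fix $N=2\alpha$. For a finite set $X$, let $\Pol(X)$ be the real polynomial
ring in variables $t_{xy}=t_{yx}$, $x,y\in X$. We view a monomial as a
multigraph on $X$, with loops allowed.

Let $X,E,Y$ be disjoint. For monomials $f\in\Pol(X\sqcup E)$ and
$g\in\Pol(E\sqcup Y)$, define $f\circ_Eg\in\Pol(X\sqcup Y)$ as follows. At
each $x\in E$, choose a bijection between the half-edges of $f$ and those of
$g$ at $x$, and join them accordingly. The edges link up into strands.
Replace each open strand with ends $y,y'$ by $t_{yy'}$ and each closed strand
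by $N$. Multiply these factors and sum over all choices of bijections. Extend
the operation bilinearly. Repeated contractions can be performed in any
order, since each term depends only on which half-edges are joined. On
$\Pol(X)$ we obtain a symmetric bilinear form and its quadratic form,
\[
 \langle f,g\rangle=f\circ_Xg,\qquad \q(f)=\langle f,f\rangle .
\]

For a symmetric matrix $Z$ indexed by $X$, let
$e_Z=\exp(\frac12\sum_{x,y}Z_{xy}t_{xy})$, and let $e_Z^{(j)}$ be its
component of degree $j$. If $\|Z\|,\|Z'\|<1$, then
\begin{equation}\label{eq:generating}
 \det(I-zZZ')^{-N/2}=\sum_{j\geq0}z^j\langle e_Z^{(j)},e_{Z'}^{(j)}\rangle,
 \qquad |z|\leq1 .
\end{equation}
Indeed, for a positive integer $N$, substitute $t_{xy}=\phi_x\cdot\phi_y$
with $\phi_x\in\R^N$. Then $\langle f,g\rangle=f(\partial)g|_{\phi=0}$, and
\eqref{eq:generating} is the usual overlap of two Gaussian vectors in Fock
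space. The Taylor coefficients of both sides are polynomials in $N$, so they
agree for all real $N$. The left side is analytic on the closed unit disc,
which gives convergence.

\begin{lemma}\label{lem:definite}
If $N>|X|-1$, then $\q$ is strictly positive definite on $\Pol(X)$.
\end{lemma}

\begin{proof}
The Faraut--Kor\'anyi expansion \cite{FK} states that
\[
 \det(I-ZZ')^{-\alpha}=\sum_\nu\ \prod_{i=1}^{|X|}
 \Bigl(\alpha-\frac{i-1}2\Bigr)_{\nu_i}K_\nu(Z,Z').
\]
Here $\nu$ ranges over partitions with at most $|X|$ parts, $(a)_n$ is the
rising factorial, and the $K_\nu$ are the reproducing kernels, for the
Fischer inner product, of the summands in an orthogonal decomposition of the
polynomials in $Z$ into homogeneous subspaces. For $\alpha>(|X|-1)/2$ all the
products are strictly positive. In each degree, the matrix of coefficients of
the kernel is therefore strictly positive definite. By \eqref{eq:generating}
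it is the Gram matrix of the monomials, up to a positive diagonal scaling.
Distinct degrees are orthogonal.
\end{proof}

Let $E'$ be a copy of $E$. An element $c\in\Pol(E\sqcup E')$ acts on
$g\in\Pol(E\sqcup Y)$: to form $cg\in\Pol(E\sqcup Y)$, contract the copy $E'$
in $c$ with the set $E$ in $g$. Taking $Y=E'$ makes $\Pol(E\sqcup E')$ an
associative algebra. If $c^*$ is obtained by exchanging the two copies, then
$(cc')^*=c'^*c^*$ and $\langle cg,h\rangle=\langle g,c^*h\rangle$.

The next lemma eliminates the set $X$. It makes no assumption on the size of
$Y$.

\begin{lemma}\label{lem:leaf}
Suppose $N>|X|+|E|-1$ and $N>2|E|-1$. Given
$f_1,\ldots,f_p\in\Pol(X\sqcup E)$, there are $c_{li}\in\Pol(E\sqcup E')$,
$1\leq l,i\leq p$, such that for every finite set $Y$ and all
$g_1,\ldots,g_p\in\Pol(E\sqcup Y)$,
\[
 \q\Bigl(\sum_if_i\circ_Eg_i\Bigr)=\sum_l\q\Bigl(\sum_ic_{li}g_i\Bigr).
\]
\end{lemma}

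\begin{proof}
Let $n$ bound the number of half-edges on $E$ in the monomials of the $f_i$.
Let $\mathcal E\subset\Pol(E\sqcup E')$ be spanned by the monomials with at
most $n$ half-edges on each copy. This is a finite-dimensional subalgebra,
stable under $*$, with unit
$\sum_{j\leq n}(\sum_{x\in E}t_{xx'})^j/j!$. By Lemma~\ref{lem:definite} it
is a Euclidean space.

Put $a_{ij}=f_i\circ_Xf_j\in\mathcal E$, the first copy of $E$ coming from
$f_i$. Then $a_{ij}^*=a_{ji}$. Changing the order of contraction gives
\begin{equation}\label{eq:gram}
 \q\Bigl(\sum_if_i\circ_Eg_i\Bigr)=\sum_{i,j}\langle g_i,a_{ij}g_j\rangle .
\end{equation}
First take $Y=E'$ and $g_i\in\mathcal E$. The left side is nonnegative by
Lemma~\ref{lem:definite} applied to $X\sqcup E'$. So the matrix $a=(a_{ij})$
acts on the Euclidean space $\mathcal E^p$ as a positive semidefinite
symmetric operator. Its square root is a real polynomial in that operator,
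and hence is the action of a matrix $c=(c_{li})$ over $\mathcal E$ with
$c_{li}^*=c_{il}$. The matrices $c^2$ and $a$ have the same action, and
$\mathcal E$ has a unit, so $a_{ij}=\sum_lc_{li}^*c_{lj}$. Substituting this
in \eqref{eq:gram}, now for arbitrary $Y$, proves the lemma.
\end{proof}

\subsection{Positivity along a tree}

\begin{proposition}\label{prop:tree}
Fix a layout of $\Lambda$ and an integer $a_e\geq0$ for each of its edges.
Suppose that
\begin{equation}\label{eq:local}
 N>|\Lambda_v|+\sum_{e\ni v}a_e-1\quad\text{for all }v,\qquad
 N>2a_e-1\quad\text{for all }e.
\end{equation}
Then $\det(I-ZZ')^{-N/2}$ is positive definite on the set of real symmetric
matrices $Z$ with $\|Z\|<1$ and
\begin{equation}\label{eq:cuts}
 \rank Z[X_e,\Lambda\setminus X_e]\leq a_e\quad\text{for all }e.
\end{equation}
\end{proposition}

\begin{proof}
Give each edge $e$ a new set $E_e$ of $a_e$ indices. Choose at each node a
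polynomial $f_v\in\Pol(\Lambda_v\sqcup\bigsqcup_{e\ni v}E_e)$ and contract
over all the $E_e$. Let $\mathcal S\subseteq\Pol(\Lambda)$ be the span of the
polynomials so obtained. It is graded by the number of half-edges at each
index. We prove two claims by induction on the number of nodes:
\begin{enumerate}[label=(\alph*)]
\item $\q\geq0$ on $\mathcal S$;
\item for every symmetric $Z$ satisfying \eqref{eq:cuts}, all graded
components of $e_Z$ lie in $\mathcal S$.
\end{enumerate}
They imply the proposition, since \eqref{eq:generating} gives
\[
 \sum_{i,l}\gamma_i\gamma_l\det(I-Z_iZ_l)^{-N/2}
 =\sum_j\q\Bigl(\sum_i\gamma_ie_{Z_i}^{(j)}\Bigr).
\]

For one node, $\mathcal S=\Pol(\Lambda)$ and Lemma~\ref{lem:definite}
applies. Otherwise let $v$ be a leaf, joined by an edge $e$ to $u$. Put
$X=\Lambda_v$, $Y=\Lambda\setminus X$ and $E=E_e$. Delete $v$ and add $E$ to
$\Lambda_u$. The result is a layout of $E\sqcup Y$ that still satisfies
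\eqref{eq:local}. Let $\mathcal S'$ be its space. Then $\mathcal S$ is spanned
by the $f\circ_Eg$ with $f\in\Pol(X\sqcup E)$ and $g\in\mathcal S'$. Moreover
$c\,\mathcal S'\subseteq\mathcal S'$ for $c\in\Pol(E\sqcup E')$, because $c$
can be absorbed into the polynomial at $u$. Lemma~\ref{lem:leaf} and the
induction hypothesis give (a).

For (b), factor $Z[X,Y]=UW$ with $U\in\R^{X\times E}$ and
$W\in\R^{E\times Y}$, choosing the rows of $W$ in the row space of $Z[X,Y]$.
Put
\[
 Z^{1}=\begin{pmatrix}Z[X,X]&U\\U^{\T}&0\end{pmatrix},\qquad
 Z^{2}=\begin{pmatrix}0&W\\W^{\T}&Z[Y,Y]\end{pmatrix}.
\]
Then $e_Z=e_{Z^1}\circ_Ee_{Z^2}$. Indeed, neither factor has an edge inside
$E$, so no closed strand occurs, and the edges meeting $E$ contract to
$\exp\sum_{x,y}(UW)_{xy}t_{xy}$. Each graded component of this identity is a
finite sum, since in $e_{Z^1}$ there are at most as many half-edges on $E$ as
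on $X$. For any other edge $e'$, take $X_{e'}$ to be the side containing $u$
and $v$. The rows of the corresponding block of $Z^2$ are linear combinations
of the rows of $Z[X_{e'},\Lambda\setminus X_{e'}]$. Thus $Z^2$ satisfies
\eqref{eq:cuts} for the smaller layout, and (b) follows by induction.
\end{proof}

We shall bound cut ranks by the Gaussian Markov property. If a set $Y$ meets
every path of $H$ from $S_1$ to $S_2$, then $\Gamma=(A+\diag s)^{-1}$
satisfies
\begin{equation}\label{eq:markov}
 \Gamma[S_1,S_2]=\Gamma[S_1,Y]\,\Gamma[Y,Y]^{-1}\,\Gamma[Y,S_2],
 \qquad\text{so}\qquad \rank\Gamma[S_1,S_2]\leq|Y|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
If $B=0$ the halves are independent and there is nothing to prove. Otherwise
take $R$ and a layout attaining $w=w(G)$, and put $a_e=\lambda(X_e)$. If
$e\ni v$, the side of $e$ containing $v$ is the union of $\Lambda_v$ and the
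far sides of the other edges $e'\ni v$. Subadditivity of rank gives
$a_e\leq|\Lambda_v|+\sum_{e'\neq e}a_{e'}$, so $2a_e\leq w$. Hence
\eqref{eq:local} holds whenever $2\alpha>w-1$. Such $\alpha$ are admissible
by Proposition~\ref{prop:tree}, \eqref{eq:factor} and (L2). The other
elements of $\W_w$ are covered by (L1).

The one-node layout, with $\rank B$ columns in $R$, gives $w\leq\rank B$. Now
take a tree decomposition of $(H,T)$ of width $\tau=\tau(G)$. Whenever
$B_{xy}\neq0$, the vertices $x,y$ share a bag. We claim that $B=RR^{\T}$ with
each column of $R$ supported in a bag. If a vertex $x$ belongs only to a leaf
bag, then the column $B_{\cdot x}$ is supported in that bag. Subtract
$B_{\cdot x}B_{\cdot x}^{\T}/B_{xx}$, or nothing if $B_{xx}=0$. The remainder
is positive semidefinite, has the same support property, and has zero row at
$x$. Delete $x$, remove leaf bags contained in their neighbours, and repeat.
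This proves the claim.

Return to the original decomposition. By duplicating bags, we may assume that
the tree has maximum degree three and that each column of $R$ is assigned to
its own leaf, whose bag contains its support. This is a layout. For each
edge, the intersection of the two adjacent bags separates in $H$ the bags on
one side from those on the other. By \eqref{eq:markov},
$\lambda(X_e)\leq\tau+1$. In \eqref{eq:width}, a node carrying a column
contributes at most $2$, and any other node at most $3\tau+3$.
\end{proof}

\section{The determinant kernel of a minor}

We first record a standard continuation principle.

\begin{lemma}\label{lem:continuation}
Let $\Omega$ be a connected open subset of a finite-dimensional affine space,
and let $k$ be a symmetric real-analytic kernel on $\Omega\times\Omega$. If
$k$ is positive definite on a nonempty open subset, then it is positive
definite on $\Omega$.
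\end{lemma}

\begin{proof}
Call a finite set $S\subset\Omega$ positive if $(\mu\otimes\mu)k\geq0$ for
every real linear combination $\mu$ of derivatives, of any order, evaluated
at points of $S$. By finite differences, $\{x_0\}$ is positive for any $x_0$
in the open subset. Given finitely many points of $\Omega$, choose a compact
connected set $\Omega'\subset\Omega$ containing them and $x_0$. For some
$\delta>0$, the Taylor series of $k$ at every point of $\Omega'\times\Omega'$
converges to $k$, with all derivatives, within distance $\delta$ in each
variable. Suppose $S\subset\Omega'$ is positive and $y\in\Omega'$ is within
$\delta$ of some $x\in S$. Replace each derivative at $y$ by its truncated
Taylor series at $x$ and pass to the limit. This shows that $S\cup\{y\}$ is
positive. Finitely many such steps reach all the given points.
\end{proof}

We also use an elementary expansion. If a quadratic form $q_0\succeq0$ has
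null space $\mathcal N$, then a Schur complement gives
\begin{equation}\label{eq:perturb}
 \det\bigl(q_0+\eps q_1+O(\eps^2)\bigr)
 =c\,\eps^{\dim\mathcal N}\bigl(\det q_1|_{\mathcal N}+O(\eps)\bigr),
\end{equation}
where $c>0$ does not depend on $q_1$. If $q_1|_{\mathcal N}\succ0$, the
perturbed form is positive definite for small $\eps>0$.

Let $F$ be a finite simple graph. A \emph{separated model} of $F$ in $H$
consists of
\begin{itemize}
\item nonempty connected sets $S_v\subseteq V_+$, $v\in V(F)$, which are
pairwise disjoint and pairwise non-adjacent;
\item for each edge $e=uv$ of $F$, a vertex $z_e$ outside these sets which
has neighbours in $S_u$ and in $S_v$, and in no other of the sets.
\end{itemize}
Its \emph{ports} are the elements of $U=\{v:S_v\cap T\neq\emptyset\}$. Let
$\Omega_F$ be the convex cone of positive definite matrices $L$ indexed by
$V(F)$ such that $L_{uv}=0$ for distinct non-adjacent $u,v$. Let
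$\mathcal K$ be the space of pairs $(x,x')$ of vectors in $\R^{V(F)}$ that
agree on $U$.

\begin{proposition}\label{prop:minor}
Suppose $H$ contains a separated model of $F$ and $\alpha\in\Adm(G)$. Then
\begin{equation}\label{eq:minor-kernel}
 \det\bigl((L\oplus L')|_{\mathcal K}\bigr)^{-\alpha}
\end{equation}
is a positive definite kernel on $\Omega_F$. Equivalently, so is
$\det(M(L)+M(L'))^{-\alpha}$, where $M(L)$ is the Schur complement of $L$
onto $U$.
\end{proposition}

\begin{proof}
Eliminating the coordinates outside $U$ shows that the two kernels differ by
a positive factor in each argument. We treat the first.

Put $c_{xy}=C_{xy}+B_{xy}$ for $x\neq y$. Let $\Omega$ be the convex set of
positive definite matrices $P$ on $V_+$ with off-diagonal entries $-c_{xy}$.
For $P,P'\in\Omega$ consider the positive definite form
\[
 q_{P,P'}(x,x')=x^{\T}Px+x'^{\T}P'x'+(x-x')^{\T}B(x-x').
\]
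For $P=A-B+\diag s$ and $P'=A-B+\diag t$, its matrix is $Q+\diag(s,t)$. By
(L2) and Lemma~\ref{lem:continuation}, the kernel
$(\det q_{P,P'})^{-\alpha}$ is positive definite on all of $\Omega$.

Let $S=\bigcup_vS_v$, and let $P_0$ be the Laplacian of $H[S]$ with
conductances $c_{xy}$. Its null space consists of the vectors that are
constant on each $S_v$. We identify it with $\R^{V(F)}$. Pick a vertex $o_v$
in each $S_v$. Given numbers $y_v\in\R$ and $\theta_e>0$, choose the diagonal
of $P=P(\eps,y,\theta)$ as follows. On $S$ take the diagonal of $P_0$ and add
$\eps y_v$ at $o_v$. At $z_e$ take $(\eps\theta_e)^{-1}$. At all remaining
vertices take $\eps^{-2}$. Define $P'$ in the same way from $y',\theta'$.

In $q_{P,P'}$, the block outside the two copies of $S$ is a bounded
perturbation of the diagonal matrix of these large entries. Its determinant
is their product times $1+O(\eps)$. Its inverse is the inverse of that
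diagonal matrix plus $O(\eps^2)$. Eliminating this block leaves
$q_0+\eps q_1+O(\eps^2)$, where
\begin{align*}
 q_0(x,x')&=x^{\T}P_0x+x'^{\T}P_0x'+(x-x')^{\T}B[S,S](x-x'),\\
 q_1(x,x')&=\sum_vy_vx_{o_v}^2
   -\sum_e\theta_e\Bigl(\sum_{p\in S}(C_{z_ep}x_p+B_{z_ep}x'_p)\Bigr)^2\\
 &\quad+\sum_vy'_v(x'_{o_v})^2
   -\sum_e\theta'_e\Bigl(\sum_{p\in S}(C_{z_ep}x'_p+B_{z_ep}x_p)\Bigr)^2 .
\end{align*}
The entries of $B$ are nonnegative and vanish between distinct sets $S_v$.
Their sum over $S_v\times S_v$ is positive exactly when $v\in U$. Hence the
null space of $q_0$ is $\mathcal K$. If $B_{z_ep}>0$, then $p\in T$, so
$x_p=x'_p$ on $\mathcal K$. It follows that
$q_1|_{\mathcal K}=(L\oplus L')|_{\mathcal K}$, where
\[
 x^{\T}Lx=\sum_vy_vx_v^2-\sum_{e=uv}\theta_e(g_{eu}x_u+g_{ev}x_v)^2,
 \qquad g_{eu}=\sum_{p\in S_u}c_{z_ep}>0,
\]
and $L'$ is defined likewise from $y',\theta'$.

The same elimination applied to $P$ alone shows that $P\in\Omega$ for small
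$\eps$ whenever $L\succ0$. By \eqref{eq:perturb}, after removal of a positive
factor in each argument, $(\det q_{P,P'})^{-\alpha}$ converges to
\eqref{eq:minor-kernel}. As $y$ and $\theta$ vary, we obtain every
$L\in\Omega_F$ whose entries on the edges of $F$ are negative. These matrices
form a nonempty open subset of $\Omega_F$. A second application of
Lemma~\ref{lem:continuation} completes the proof.
\end{proof}

For $m\geq2$, let $F_m$ have vertices $(i,j)$, $1\leq i\leq j\leq m$, with a
triangle on $(i,j)$, $(i+1,j)$, $(i,j-1)$ for each $i<j$. It is a triangular
piece of the triangular lattice. It has minimum degree two, and the vertices
$(i,i)$ form one side of its outer face.

\begin{lemma}\label{lem:triangle}
If $H$ contains a separated model of $F_m$ whose ports include all the
vertices $(i,i)$, then $\Adm(G)\subseteq\W_m$.
\end{lemma}

\begin{proof}
Let $L_0$ be the matrix of the form
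$\sum_{i<j}(x_{ij}-x_{i+1,j}-x_{i,j-1})^2$. Its null space is parametrized by
$\xi_i=x_{ii}$, through
\[
 x_{ij}(\xi)=\sum_{l=i}^j\binom{j-i}{l-i}\xi_l .
\]
For $y$ with positive coordinates, $L=L_0+\eps\diag y$ belongs to
$\Omega_{F_m}$. Since every $(i,i)$ is a port, the null space of
$(L_0\oplus L_0)|_{\mathcal K}$ consists of the pairs $(x(\xi),x(\xi))$. Let
$X_y\in\SPD_m$ be the matrix of the form $\sum_{i\leq j}y_{ij}x_{ij}(\xi)^2$.
If $\alpha\in\Adm(G)$, then Proposition~\ref{prop:minor} and
\eqref{eq:perturb} show that $\det(X_y+X_{y'})^{-\alpha}$ is positive
definite.

The form $x_{ij}(\xi)^2$ contains $\xi_i\xi_j$ with a nonzero coefficient.
All its other monomials $\xi_l\xi_{l'}$ have $|l-l'|<j-i$. These forms are
therefore a basis of the quadratic forms on $\R^m$. So the matrices $X_y$
fill an open subset of $\SPD_m$, and (L3) gives $\alpha\in\W_m$.
\end{proof}

\section{Graphs of large treewidth}

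A \emph{model} of a graph $F$ in a graph $J$ is a family of disjoint nonempty
connected branch sets, one for each vertex of $F$, such that adjacent
vertices have adjacent branch sets. If both graphs have distinguished roots,
the model is \emph{rooted} when the branch set of each root of $F$ contains a
root of $J$. We write $\tw(J)$ for the treewidth relative to the roots, and
we use the following facts.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item If $J$ contains a rooted model of $F$, then $\tw(F)\leq\tw(J)$. To see
this, replace each vertex in a bag by the branch set containing it, if any.
\item Contracting disjoint connected sets of at most $n$ non-root vertices
divides $\tw+1$ by at most $n$. To see this, expand the contracted vertices
in each bag.
\item The $g\times g$ grid rooted on one side has $\tw\geq g-1$. Indeed, the
unions of a row and a column are connected, contain roots, and meet pairwise.
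By the Helly property of subtrees one bag meets them all, so it has at least
$g$ vertices.
\item There is a polynomial $p$ such that, if $F$ is a plane graph with roots
on its outer face and $\tw(J)\geq p(|V(F)|)$, then $J$ contains a rooted
model of $F$. This is the rooted grid theorem in the form proved by Hodor,
La, Micek and Rambaud \cite[Section~3]{HLMR}, building on \cite{MSW}.
\end{enumerate}
In this section, ``large treewidth implies large treewidth'' always means
with a polynomial loss.

These facts imply that a rooted graph $J$ of large treewidth has a subgraph
of large treewidth with maximum degree at most three and no isolated vertex.
To see this, attach a leaf to each vertex on one side of a $g\times g$ grid,
and take these leaves as roots. Split each vertex of degree four into two
adjacent vertices of degree three, preserving planarity. The resulting graph
has $\tw\geq g-1$ by (T1) and (T3). Take a rooted model of it in $J$, using
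(T4). Keep one edge of $J$ for each of its edges. In each branch set, keep a
minimal tree joining the ends of those edges and the required root, if there
is one. This gives the desired subgraph.

The next lemma is a rooted version of Korhonen's induced grid theorem. Its
first step follows his argument \cite{Korhonen}.

\begin{lemma}\label{lem:induced}
Let $F$ be a plane graph of minimum degree at least two. If $G$ has maximum
degree at most $d$ and $\tau(G)$ exceeds a polynomial in $|V(F)|$ depending
on $d$, then $H$ contains a separated model of $F$ whose ports include all
outer vertices of $F$. For subdivided $G$ the same holds with no degree
bound.
\end{lemma}

\begin{proof}
Form $\widehat H$ by attaching a new leaf to each vertex of $T$, and take
these leaves as roots. Then $\tw(\widehat H)\geq\tau(G)$ by (T1). The degree
of a vertex of $V_+$ in $\widehat H$ is at most its degree in $G$.

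\smallskip\noindent\emph{Sparsification.}
We delete vertices of $\widehat H$ and contract connected sets of non-root
vertices, to obtain a graph of large treewidth in which every edge has an end
of degree at most two. If $G$ is subdivided, $\widehat H$ already has this
property. Assume therefore that the degrees are at most $d$.

In an induced subgraph $J$ of $\widehat H$, call a vertex \emph{heavy} if its
degree is at least three. Call $v$ \emph{good} if the heavy vertices among
$v$ and its neighbours form a clique with at most three vertices, possibly
empty. A good vertex stays good when other vertices are deleted. Partition
$V_+$ into $d^4+1$ classes so that distinct vertices of a class are at
distance at least five. Starting from $J=\widehat H$, we treat the classes in
turn, each time passing to an induced subgraph in which the surviving
vertices of the class are good.

For each $v\in J$ in the current class, let $D_v$ be the set of non-root
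vertices within distance two of $v$ in $J$. These sets are disjoint and
connected, and have at most $d^2+1$ vertices. Contract them. By (T2) and the
observation before the lemma, the contracted graph has a subgraph $W$ of
large treewidth, with maximum degree at most three and no isolated vertex.
Represent each edge of $W$ by an edge of $J$. Keep the vertices of $W$ that
lie outside the sets $D_v$. In each $D_v$ used by $W$, keep a minimal
connected set $D'_v$ containing the ends in $D_v$ of the representing edges,
of which there are at most three. Let $J'$ be induced by the kept vertices.
It contains a rooted model of $W$, so it has large treewidth.

Let $Y$ be $J[D'_v]$ with those edges attached as pendant edges. By
minimality, $Y$ is a path, a subdivided claw, or a triangle with three
disjoint paths attached. Indeed, if there are three leaves, take a shortest
path between two of them. Then take a shortest path from the third leaf to a
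vertex $z$ with a neighbour on the first path. These two paths exhaust $Y$.
If $z$ had two non-adjacent neighbours on the first path, the vertices
between them could be deleted. So $z$ has one neighbour there, or two
adjacent ones. In all cases the vertices of degree at least three in $Y$ form
a clique with at most three vertices.

Suppose $v$ survives, and let $x$ be $v$ or a non-root neighbour of $v$ in
$J'$. All non-root neighbours of $x$ in $J'$ lie in $D'_v$. If a surviving
root is adjacent to $x$, its edge is one of the representing edges. So the
degree of $x$ in $J'$ is at most its degree in $Y$, and $v$ is good in $J'$.

After the last class, the heavy vertices induce a disjoint union of cliques
with at most three vertices each. Contract these cliques. The resulting graph
has large treewidth by (T2), and each of its edges has an end of degree at
most two. We call it $J$ from now on.

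\smallskip\noindent\emph{The separated model.}
Let $F'$ be $F$ with every edge subdivided once, rooted at the outer vertices
of $F$. By (T4), $J$ contains a rooted model of $F'$. Form a subgraph $W$ by
keeping one edge for each edge of $F'$, and in each branch set a minimal tree
joining the ends of those edges and the required root. Since $F'$ has minimum
degree at least two, every non-root vertex has degree at least two in $W$.
Every root in $W$ is joined to its unique neighbour, which lies in the same
branch set. A vertex of $W$ with degree at most two in $J$ therefore has all
its edges in $W$. Hence $W$ is an induced subgraph of $J$.

Delete the roots and undo the contractions. We obtain a model of $F'$ in $H$
in which two branch sets are adjacent only if the corresponding vertices are.
The branch set $S_v$ of each outer vertex $v$ of $F$ meets $T$. For each edge
$e=uv$ of $F$, take in the branch set of its subdividing vertex a shortest
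path from a neighbour of $S_u$ to a neighbour of $S_v$. Let $z_e$ be its last
vertex, and add its other vertices to $S_u$. This is a separated model of
$F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)} and
\textup{(iii)}]
For (ii), apply Lemma~\ref{lem:induced} to $F_m$, and then
Lemma~\ref{lem:triangle}. For (iii), if $\tau\leq b$ on $\mathcal G$, then
(i) shows that $\W_{3b+3}$ is admissible for every member. If $\tau$ is
unbounded, then (ii) puts the intersection inside
$\bigcap_m\W_m=\{0,\frac12,1,\ldots\}$, and (L1) gives equality.
\end{proof}

\begin{remark}
Part (iii) also applies to an infinite transient graph $G$ of bounded degree
satisfying \eqref{eq:cross}. For a finite $\rho$-invariant set $D$, let $G_D$
be the graph killed on leaving $D$. The Laplace transforms for $G_D$ converge
to those for $G$ as $D$ increases. Conversely, they are obtained from those
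for $G$ by placing a constant potential on the finite outer boundary of $D$,
normalizing, and letting that potential tend to infinity. Thus
$\Adm(G)=\bigcap_D\Adm(G_D)$. For example, by (T1) and (T3), only the
half-integers are admissible on $\mathbb Z^n$, $n\geq2$, reflected between
two coordinate layers. This holds for any symmetric choice of positive
nearest-neighbour conductances and killing that makes the walk transient.
\end{remark}

\section{Small graphs realizing the obstruction}

The graphs of \cite{LeJan} use $r(r+1)/2$ potentials to fill an open subset
of $\SPD_r$. Far fewer suffice, because each term of a determinant involves
only one permutation.

We use the Bene\v s network \cite{Benes}, \cite[Section~3.2]{Leighton}. For
$k\geq1$ it is a connected graph with $(2k+1)2^k$ vertices and maximum degree
at most four. It has $2^k$ inputs and $2^k$ outputs, each of degree two. For
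every permutation $\pi$ there are vertex-disjoint paths joining each input
$i$ to the output $\pi(i)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv)}]
Take $k=\lceil\log_2r\rceil$. Form $F$ by adding vertices $v_1,\ldots,v_r$ to
the Bene\v s network, with $v_i$ adjacent to input $i$ and output $i$. Let
$H$ be $F$ with every edge subdivided once. Join $H$ to a reflected copy by
the edges $v_i\rho(v_i)$, and use unit conductances and killing $\kappa$.
This graph $G$ has the stated size and degree, and $\rank B=r$. By (i),
$\W_r\subseteq\Adm(G)$.

Let $\alpha\in\Adm(G)$. The singletons and the subdividing vertices form a
separated model of $F$ with ports $v_1,\ldots,v_r$. For a permutation $\pi$
of $\{1,\ldots,r\}$, let $\mathcal L_\pi$ be the space of symmetric matrices
whose off-diagonal entries vanish outside the pairs $\{i,\pi(i)\}$.

Every $X\in\mathcal L_\pi\cap\SPD_r$ equals $M(L)$ for some $L\in\Omega_F$.
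To see this, use the network to choose a path from $v_i$ to $v_{\pi(i)}$ for
each such pair of distinct indices, with disjoint interiors. Let $L$ vanish
on the edges outside these paths. On the non-port vertices take a positive
definite block with nonzero entries on the edges of the paths. The interior
of each path then carries an irreducible tridiagonal matrix, whose inverse
has a nonzero corner entry. The entries of $L$ on the two end edges of the
path can therefore give $M(L)_{i,\pi(i)}$ any real value. Adjust the diagonal
at the ports so that $M(L)=X$. Then $L\succ0$.

By Proposition~\ref{prop:minor}, $\det(X+Y)^{-\alpha}$ is positive definite
on the set $\bigcup_\pi\mathcal L_\pi\cap\SPD_r$. Suppose
$\alpha\notin\W_r$, and put $m=\lfloor2\alpha\rfloor+2\leq r$. On the leading
$m\times m$ block,
\[
 D_X=\sum_{\pi\in\mathfrak S_m}\sgn(\pi)\prod_{i=1}^m\partial_{i,\pi(i)} .
\]
The term indexed by $\pi$ differentiates only along $\mathcal L_\pi$. So
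$D_X$ at $I_r/2$ is a limit of finite differences supported in the above set.
Using the same differences in both arguments gives
$D_XD_Y\det(X+Y)^{-\alpha}\geq0$ at $X=Y=I_r/2$. The remaining diagonal block
of $X+Y$ is the identity, so this contradicts (L4).
\end{proof}

\section{Subdivided planar graphs}

Let $F$ be a plane graph and $T$ a nonempty set of leaves on its outer face.
Obtain $H$ by subdividing every edge of $F$ at least once. Join $H$ to a
reflected copy by the edges $x\rho(x)$, $x\in T$. Give the resulting graph
$G$ any symmetric positive conductances and any symmetric killing with
$Q\succ0$. Call $T_0\subseteq T$ \emph{well linked} if any two disjoint
subsets of $T_0$ of the same size $j$ are joined by $j$ vertex-disjoint
paths. Let $\omega$ be the largest size of a well-linked subset of $T$.

A basic example is the \emph{subdivided $r\times2\ell$ box}. Here $F$ is the
grid with $r$ columns and $\ell$ rows, with a leaf attached to each vertex of
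the first row, and $T$ is the set of these leaves.

\begin{theorem}\label{thm:planar}
For every such graph,
\[
 \W_{3\omega+3}\subseteq\W_{w(G)}\subseteq\Adm(G)\subseteq\W_\omega .
\]
For a subdivided $r\times2\ell$ box, $\Adm(G)=\W_{\min(r,2\ell+1)}$.
\end{theorem}

\begin{proof}
For the last inclusion we may assume $\omega\geq2$. Let $T_0$ be well linked
of size $\omega$. Let $F_0$ be the component of $F$ containing $T_0$, with
the leaves in $T\setminus T_0$ removed. Choose one subdividing vertex $z_e$
on each edge of $F_0$, and assign the other subdividing vertices to the end
on their side. This gives a separated model of $F_0$ whose set of ports is
$T_0$.

We use the following theorem on circular planar networks \cite{CdV94,CIM}.
Suppose that any two sets of $j$ boundary nodes lying in disjoint arcs are
joined by $j$ disjoint paths through the interior. Then, as the conductances
vary, the Schur complements of the Laplacian onto the boundary nodes fill a
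nonempty open subset of the space of symmetric matrices with zero row sums.
The hypothesis holds for $(F_0,T_0)$, because a path cannot pass through a
leaf. Let $L$ be a Laplacian of $F_0$ plus a positive diagonal on $T_0$. Then
$L\in\Omega_{F_0}$, and $M(L)$ ranges over an open subset of $\SPD_\omega$.
Proposition~\ref{prop:minor} and (L3) give $\Adm(G)\subseteq\W_\omega$.

The middle inclusion is Theorem~\ref{thm:main}(i). For the first, take
$\Lambda=T$ and $R=\sqrt B[V_+,T]$. Let $\mu(X)$ be the largest number of
disjoint paths from $X$ to $T\setminus X$. By Menger's theorem and
\eqref{eq:markov}, $\lambda\leq\mu$. The function $\mu$ is symmetric and
submodular, vanishes on the empty set, and is at most one on singletons. For
such a function, Oum and Seymour \cite[Section~5]{OumSeymour} prove that one
of the following holds for each $k\geq1$. Either some set $T_0$ of size $k$
satisfies
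\[
 \mu(X)\geq\min(|T_0\cap X|,|T_0\setminus X|)\qquad\text{for all }X\subseteq T,
\]
or there is a tree of maximum degree at most three, with leaves labelled by
$T$, such that $\mu(X_e)\leq k$ for every edge. In the first case $T_0$ is
well linked, by Menger's theorem. So for $k=\omega+1$ the second case holds,
and $w(G)\leq3\omega+3$.

For the box, put $m=\min(r,2\ell+1)$. Use as layout a path with $r$ nodes,
the $i$th node carrying the $i$th leaf. Each cut is separated by the $\ell$
grid vertices of one column. Thus $w(G)\leq2\ell+1$, and also $w(G)\leq r$.
Conversely, any $m$ leaves are well linked. Two disjoint subsets of equal
size $j$ have $j\leq\ell$. A set of fewer than $j$ vertices misses some row.
For each of the two subsets it also misses one of its leaves, together with
the column of that leaf. So it does not separate the subsets, and Menger's
theorem applies. Hence $w(G)\leq m\leq\omega$, which gives $\Adm(G)=\W_m$.
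\end{proof}

For fixed $\ell$, the admissible set of the box is therefore $\W_{2\ell+1}$
for all $r\geq2\ell+1$, although $\rank B=r$. This also shows that the bound
in Theorem~\ref{thm:main}(i) is attained by graphs of fixed width and
arbitrarily large rank.

\section{Limits of the two criteria}\label{sec:limits}

The degree hypothesis in Theorem~\ref{thm:main}(ii) cannot simply be omitted.
Let $H$ be the complete graph on $n$ vertices with unit conductances, and let
$B=I$. Then $\tau(G)=n-1$. On the other hand, $(A+\diag s)^{-1}$ is a
diagonal matrix plus a matrix of rank one. All cut ranks are at most one, so
$w(G)\leq3$ and every $\alpha\geq1$ is admissible.

The identity $\Adm(G)=\W_{w(G)}$, which holds for subdivided boxes, is false
in general. Take the four-cycle with unit conductances and $B=I_2$. Let $a,b$
be the diagonal entries of $A+\diag s$, and $a',b'$ those of $A+\diag t$.
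Then
\[
 \det(Q+\diag(s,t))=(ab-1)(a'b'-1)\bigl(1-\langle\xi,\xi'\rangle\bigr),
 \qquad \xi=\frac{(a,b,1)}{ab-1},
\]
with $\xi'$ defined likewise and $|\xi|,|\xi'|<1$. By the binomial series,
every $\alpha\geq0$ is admissible. However, $w(G)=2$. Indeed, a layout of
width at most one has all cut ranks zero and makes every $Z_s$ diagonal.
Since $RR^{\T}=I_2$, the matrices $(A+\diag s)^{-1}$ would then commute, and
they do not.

We leave three questions open: whether $\Adm(G)$ is always a Wallach set,
whether $b(m,d)$ can be taken linear in $m$, and whether the logarithm in
Theorem~\ref{thm:main}(iv) is necessary.

\end{document}
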